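\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Gen{\mathfrak{G}}
\def\DG{{\Delta\Gen}}
\def\G{\mathcal{G}}
\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Tess}{Tess}
\def\Graph{\DG\text{-}\mathrm{Graph}}
\def\Red{\DG\text{-}\mathrm{Graph}^{\mathrm{red}}}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
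\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Arbitrary crossed simplicial groups\\ and singular structured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff and Kapranov attached a category of structured graphs to a crossed simplicial group. For the planar groups they identified its classifying space with a moduli space of structured surfaces. We determine this classifying space for every crossed simplicial group. Its components are the classifying spaces of the mapping class groups of singular surfaces, which are glued from structured surfaces and from vertices that admit no expansion. The structure groups that occur are one-dimensional Lie groups, found by solving an equation in simplicial degrees at most two. We also show that singularities are absent exactly for the crossed simplicial groups associated to coverings of $O(2)$ or $SO(2)$, connective or not.
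\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The homotopy type of the moduli space of marked Riemann surfaces is carried by the category of ribbon graphs and their contractions \cite{harer,penner}. Dyckerhoff and Kapranov \cite{DK} observed that the cyclic category, which underlies the notion of a ribbon graph, can be replaced by any {\em crossed simplicial group} $\DG$ in the sense of \cite{FL,krasauskas}. The result is a category $\Graph$ of {\em structured graphs}. Their main theorem \cite[Th.~IV.12]{DK} concerns the {\em planar} crossed simplicial groups, which correspond to the connective coverings $L\to O(2)$. It gives a homotopy equivalence
\[
|\Graph|\;\simeq\;\coprod_{(S,M)} B\Mod^L(S,M),
\]
where $(S,M)$ runs over the stable marked surfaces with $L$-structure.

The planar groups form a short list. It omits the symmetric, hyperoctahedral and braid groups, and most extensions of the cyclic category by a simplicial group. The goal of this paper is to remove the hypothesis altogether. We prove (Theorem \ref{thm:main}) that, for {\em every} crossed simplicial group,
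\[
|\Graph|\;\simeq\;\coprod_{\Sigma} B\Mod(\Sigma),
\]
where $\Sigma$ runs over the isomorphism classes of {\em singular $\DG$-surfaces}. Such a surface is glued from pieces of two kinds.
\begin{enumerate}[label=(\arabic*)]
\item {\em Sheets.} Call $t\in\Gen_1$ a {\em rotation} if it satisfies the relations which the generator of the paracyclic category satisfies in degrees $\le2$. The group $\Gen_0$ acts on the set $\Rot(\Gen)$ of rotations, and each orbit determines a one-dimensional Lie group $L_t\to O(2)$. A sheet is a stable marked surface with an $L_t$-structure. The orbit may vary from sheet to sheet.
\item {\em Singular corollas.} These are the structured vertices that neither arise by contracting an edge nor come from a structured disk.
\end{enumerate}
Table \ref{table} shows some cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{2.5cm}|p{3.1cm}|p{5.2cm}|p{1.9cm}}
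$\DG$ & $\Rot(\Gen)/\Gen_0$ & Sheets & Singular corollas\\ \hline\hline
Planar & one point & $L$-structured surfaces & no\\ \hline
Symmetric & one point & oriented surfaces & yes\\ \hline
Braid & empty & none & yes\\ \hline
$\{K\wr S_{n+1}\}$ & conjugacy classes in $K$ & oriented surfaces with a $K$-bundle on the bundle of directions & yes
\end{tabular}
\caption{The pieces of singular $\DG$-surfaces.}\label{table}
\end{table}

The theorem also marks the limits of the formalism. Every component of $|\Graph|$ is aspherical, so tangential structures such as $\mathrm{Spin}^c$ are not modelled by any crossed simplicial group. If $\Gen_0$ is finite, then each fundamental group is, up to finite kernels and finite index, a product of mapping class groups of surfaces (Corollary \ref{cor:groups}). Finally, only smooth surfaces occur if and only if $\DG$ comes from a covering of $O(2)$ or $SO(2)$, and every such covering is realized (Theorem \ref{thm:smooth}).

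\medskip

Graph models for moduli spaces of surfaces with a {\em given} structure are known in considerable generality. Braun \cite{braun} treats Klein surfaces, and Giansiracusa \cite{giansiracusa} uses modular operads to treat a broad class that includes $r$-spin structures, principal bundles and maps to a background space. Stern \cite{stern} classifies the field theories defined by structured graphs for balanced crossed simplicial groups, and their equivariant variants. He also shows that edges can be contracted for any $\DG$. Our problem runs in the other direction: the graphs are given, and the geometry has to be found. We know of no earlier determination of $|\Graph|$ for general $\DG$, or even for the symmetric or braid groups.

The main step is to show that the ways of splitting a structured vertex in two form a {\em Ptolemy diagram} in the sense of Holm, J\o rgensen and Rubey \cite{HJR}. The idea of cutting along all splits that are crossed by no other goes back to Cunningham and Edmonds \cite{CE}. For Ptolemy diagrams it produces empty cells and cliques \cite[Th.~A]{HJR}, and we show that the cliques are governed by rotations. The passage from sheets to graphs follows the structured circles of \cite{DK}. As in that paper, we rely on Harer's theorem that the poset of tessellations of a surface is contractible.

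\section{Crossed simplicial groups and their rotations}

\subsection{Frames}

Throughout, $\DG$ is a crossed simplicial group. Thus $\DG$ is a category containing $\Delta$, with the same objects, in which each morphism $[m]\to[n]$ is uniquely of the form $\phi g$ with $\phi$ in $\Delta$ and $g\in\Gen_m=\Aut([m])$. We work in the equivalent category $\G$ of {\em structured sets} \cite[\S II.1]{DK}. An object of $\G$ has an underlying nonempty finite set, which we denote by the same letter.

Write $\omega$ for the morphism $[n]\to[0]$ of $\Delta$. A {\em frame} of $X\in\G$ is a morphism $u:X\to[0]$. It equals $\omega\tilde u$ for a unique isomorphism $\tilde u:X\to[n]$. Hence $u$ defines a linear order on $X$, and $\Gen_n$ acts simply transitively on frames by $gu=\omega g\tilde u$.

The action of $\Gen_0$ on frames by composition embeds $\Gen_0$ in each $\Gen_n$. The {\em parity} $\varepsilon(\gamma)$ of $\gamma\in\Gen_0$ is $1$ if $\gamma$ fixes the two points of $[1]$, and $-1$ otherwise.

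\begin{lem}\label{lem:slice}
Let $u$ and $v$ be frames of $X$ and $Y$. The morphisms $f:X\to Y$ with $vf=u$ correspond bijectively, via their underlying maps, to the monotone maps $X\to Y$.
\end{lem}

\begin{proof}
Write $\tilde vf\tilde u^{-1}=\phi g$. The condition $vf=u$ says that $\omega g=\omega$, that is, $g=1$.
\end{proof}

We use the following consequences freely. A nonempty subset $A\subset X$ inherits a structure, and frames restrict to it. Restriction to two-element subsets shows that the order of $\gamma u$ is equal or opposite to that of $u$, according to the parity of $\gamma\in\Gen_0$.

A {\em quotient} of $X$ is a morphism $X\to Y$ that is surjective on sets. It has a section, so we may regard the frames of $Y$ as frames of $X$. Given a frame $u$ and a partition of $X$ into intervals for $u$, there is a quotient with these fibers which has $u$ among its frames, and it is unique up to unique isomorphism. In short, {\em a quotient is determined by its fibers and any one of its frames}.

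\begin{defi}
Let $u,v$ be frames of $X$. We write $u\sim_Av$ if $A$ is a nonempty interval for $u$, and $v$ is a frame of the quotient which has the frame $u$ and collapses just $A$ to a point.
\end{defi}

This is an equivalence relation on the frames for which $A$ is an interval. It always holds if $|A|=1$, and $u\sim_Xv$ means $v\in\Gen_0u$. For $a\in A$, let $e_{A,a}$ be the endomorphism of $X$ with $ue_{A,a}=u$ which sends $A$ to $a$ and fixes the other points. It is the quotient map followed by a section, so
\begin{equation}\label{eq:idem}
u\sim_Av\iff ve_{A,a}=v.
\end{equation}

\begin{lem}\label{lem:sim}
\begin{enumerate}
\item Let $f:Y\to X$ be a morphism and $u\sim_Av$. If $D\subset f^{-1}(A)$ is a nonempty interval for $uf$, then $uf\sim_Dvf$. In particular, $u\sim_Dv$ for each subinterval $D\subset A$, and the restrictions of $u$ and $v$ to a subset of $A$ differ by an element of $\Gen_0$.
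\item If $u\sim_Av$, $u\sim_Bv$ and $A\cap B\ne\emptyset$, then $u\sim_{A\cup B}v$.
\item The frames of the quotient with frame $u$ and fibers $A_i$ are the $v$ such that $u\sim_{A_i}v$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The composite of $f$ with the collapse of $A$ is constant on $D$. By Lemma \ref{lem:slice} it factors through the collapse of $D$ defined by $uf$, and hence so does $vf$.

(b) For $a\in A\cap B$ we have $e_{A,a}e_{B,a}=e_{A\cup B,a}$. Apply \eqref{eq:idem}.

(c) The product of the $e_{A_i,a_i}$ is the quotient map followed by a section, and the quotient map is unchanged by composition with each of them. Apply \eqref{eq:idem} again.
\end{proof}

\subsection{Rotations}

Let $u$ be a frame of $X$ and $A$ an initial segment for $u$, possibly empty or all of $X$. There is a unique $u_A:X\to[1]$ with $\omega u_A=u$ and $u_A^{-1}(0)=A$. For $t\in\Gen_1$ we define a new frame $R_Au=\omega\,t\,u_A$. The operation is natural: for $f:Y\to X$,
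\begin{equation}\label{eq:nat}
(R_Au)f=R_{f^{-1}(A)}(uf).
\end{equation}

\begin{defi}
An element $t\in\Gen_1$ is a {\em rotation} if:
\begin{enumerate}[label=(R\arabic*)]
\item $t$ interchanges the two points of $[1]$;
\item $R_\emptyset\,\omega=\omega$ on $[0]$;
\item $R_{\{1\}}R_{\{0\}}\,\omega=R_{\{0,1\}}\,\omega$ on $[2]$.
\end{enumerate}
The set of rotations is denoted by $\Rot(\Gen)$.
\end{defi}

By (R1), (R2) and \eqref{eq:nat}, the frame $R_Au$ agrees with $u$ on $X\setminus A$, and its order begins with $X\setminus A$. So (R3) makes sense. Pulling (R3) back along morphisms $X\to[2]$ gives $R_{A'}R_Au=R_{A\cup A'}u$ for every initial segment $A'$ of $X\setminus A$.

Define $t_n\in\Gen_n$ by $\omega t_n=R_{\{0\}}\omega$, and put $z=t_0$. Then $t_1=t$, and for $|X|=n+1$ we get
\begin{equation}\label{eq:powers}
R_Au=t_n^{|A|}u,\qquad t_n^{n+1}=z.
\end{equation}
The second formula holds because $R_Xu=zu$ by \eqref{eq:nat}. Since $z=t^2$, the element $z$ is even. Thus $R_A$ moves $A$ to the end of the order and keeps the order inside $A$.

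\begin{lem}\label{lem:action}
The formula $\gamma*t=\gamma t^{\varepsilon(\gamma)}\gamma^{-1}$ defines an action of $\Gen_0$ on $\Rot(\Gen)$, and $(\gamma*t)_n=\gamma t_n^{\varepsilon(\gamma)}\gamma^{-1}$.
\end{lem}

\begin{proof}
The element $\gamma*t$ satisfies (R1). Let $R'$ be the operation it defines, and put $B=X\setminus A$. If $\gamma$ is even, then $(\gamma u)_A=\gamma u_A$, so $R'_A(\gamma u)=\gamma t_n^{|A|}u$. If $\gamma$ is odd, then $(\gamma u)_B=\gamma u_A$, and $t^{-1}=z^{-1}t$ gives
\[
R'_B(\gamma u)=\gamma z^{-1}R_Au=\gamma t_n^{-|B|}u .
\]
In both cases $R'$, applied to an initial segment of length $j$, is the action of $(\gamma t_n^{\varepsilon(\gamma)}\gamma^{-1})^j$. This implies (R2), (R3) and the last assertion.
\end{proof}

\subsection{The Lie group of a rotation}\label{sub:lie}

A {\em covering} $p:L\to O(2)$ will mean a homomorphism of topological groups which is a covering map onto $O(2)$ or onto $SO(2)$. No connectedness is assumed.

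Write $O(2)=(\RR/\ZZ)\rtimes\{\pm1\}$. A covering determines the discrete group $H=p^{-1}(\{0\}\rtimes\{\pm1\})$ and a parity $\varepsilon:H\to\{\pm1\}$. It also determines an even element $z\in H$, the value at $1$ of the one-parameter subgroup lifting $\RR\to\RR/\ZZ$. We have $\gamma z\gamma^{-1}=z^{\varepsilon(\gamma)}$ for $\gamma\in H$. Conversely, such a triple $(H,\varepsilon,z)$ comes from exactly one covering, namely
\[
L=(\RR\rtimes H)/\langle(1,z^{-1})\rangle .
\]

\begin{defi}
Let $t$ be a rotation and $H\subset\Gen_0$ its stabilizer. We denote by $L_t$ the covering given by $H$, its parity, and $z=t_0$.
\end{defi}

Here $z\in H$ because $z=t^2$, and the relation $\gamma z\gamma^{-1}=z^{\varepsilon(\gamma)}$ is the case $n=0$ of Lemma \ref{lem:action}.

Let $H_n\subset\Gen_n$ be generated by $H$ and $t_n$. For $1\le j\le n$, the frames $t_n^ju$ and $u$ are different but agree on the last point of $u$, so $t_n^j\notin\Gen_0$. Hence each element of $H_n$ is uniquely $\gamma t_n^j$ with $\gamma\in H$ and $0\le j\le n$. It follows that $H_n$ is presented over $H$ by
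\begin{equation}\label{eq:Hn}
\gamma t_n\gamma^{-1}=t_n^{\varepsilon(\gamma)},\qquad t_n^{n+1}=z.
\end{equation}
So $t_n\mapsto\frac1{n+1}$ identifies $H_n$ with the preimage in $L_t$ of the dihedral group $D_{n+1}$. By \eqref{eq:nat} and \eqref{eq:powers}, the morphisms $\phi g$ with $\phi\in\Delta$ and $g\in H_n$ are closed under composition. They form a crossed simplicial subgroup
\[
\Delta L_t\subset\DG .
\]

\begin{exas}\label{ex:rot}
\begin{enumerate}
\item A planar $\DG$ receives a functor from the paracyclic category, and the image of the shift of $[1]$ is a rotation $t$. Here $\DG=\Delta L_t$, and $L_t$ is the planar Lie group of \cite[\S I.5]{DK}.
\item For the braid crossed simplicial group, $\Gen_0=1$ and $\Gen_1=\ZZ$. A rotation would satisfy $t\ne1$ and $t^2=1$, so there is none.
\item Let $K$ be a group with a parity $\varepsilon$. The twisted symmetric crossed simplicial group of \cite[Th.~2.9]{AKMP} has $\Gen_n=K\wr S_{n+1}$. A frame of $[n]$ is a linear order together with a label in $K$ at each point. By (R1) and (R2), a rotation is determined by its label $z$ at $0$, which must be even. Conversely, for even $z$ the operation $R_A$ moves $A$ to the end and multiplies its labels by $z$, so (R3) holds. Thus $\Rot(\Gen)=\ker\varepsilon$, with $\gamma*z=\gamma z^{\varepsilon(\gamma)}\gamma^{-1}$. Taking $K=H$ shows that {\em every covering is of the form $L_t$}.
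\end{enumerate}
\end{exas}

\section{Structured corollas}

\subsection{Graphs and corollas}

We recall the definitions of \cite[\S\S IV.1--IV.2]{DK}. A structured graph has a structure on the set of halfedges at each vertex, and a structured two-element set for each edge. For each halfedge $h$ it has a morphism from the set at the vertex to the set at the edge, which sends $h$ to one point and all other halfedges to the other. The two halfedges of an edge are sent to different points.

A {\em contraction} $\varphi:\Gamma'\to\Gamma$ collapses a forest that contains no univalent vertex and identifies the result with $\Gamma$. It includes compatible morphisms from the structured set at $\varphi(x)$ to that at $x$, for all vertices and edges $x$ of $\Gamma'$, which lift the evident surjections of sets. This is the form in which morphisms are used in \cite[proof of Th.~IV.25]{DK}. We also call $\Gamma'\to\Gamma$ an {\em expansion} of $\Gamma$.

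The objects of $\Graph$ are the finite connected structured graphs with no bivalent vertex, and the morphisms are the contractions. We discard the graph that consists of one edge and two univalent vertices, since it corresponds to an unstable surface. By Lemma \ref{lem:slice}, the structure at a univalent vertex is determined by that on its edge. We can therefore describe the objects as follows.

\begin{defi}
A {\em corolla} is a structured set $X$ with $|X|\ge3$ together with, for each $h\in X$, a quotient $X\to E_h$ with fibers $\{h\}$ and $X\setminus\{h\}$. The image of $h$ is the {\em outer} point of $E_h$, and the other point is {\em inner}. A {\em gluing} of $h$ to $h'$ is an isomorphism $E_h\to E_{h'}$ that takes the outer point to the inner point.
\end{defi}

A structured graph is then a finite family of corollas, made connected by gluing some disjoint pairs of halfedges. The unglued halfedges stand for the univalent vertices. We write $u_h$ for an arbitrary frame of $E_h$.

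\subsection{Splits and expansions}

\begin{defi}
A partition $A|B$ of a corolla $X$ into two nonempty parts is a {\em split} if there is a frame $u$, called a {\em witness}, such that
\[
u\sim_Bu_h\ \text{ for all }h\in A,\qquad u\sim_Au_h\ \text{ for all }h\in B.
\]
The split is {\em proper} if $|A|,|B|\ge2$. Two splits $A|B$ and $C|D$ {\em cross} if each of $A,B$ meets each of $C,D$.
\end{defi}

By Lemma \ref{lem:sim}(a), the choice of the $u_h$ does not matter. The partition $\{h\}\,|\,X\setminus\{h\}$ is always a split, and its witnesses are the frames of $E_h$.

A witness of $A|B$ defines quotients $X/B$, $X/A$ and $E$, which collapse $B$, $A$ and both. They do not depend on the witness. Indeed, $X/B$ has the frame $u_h$ for $h\in A$, and similarly for $X/A$. The frames of $E$ are the common frames of these two quotients, that is, the witnesses.

If the split is proper, then $X/B$ is a corolla. Its quotients are the $E_h$ for $h\in A$, and $E$ for the new point. The same holds for $X/A$, and the two corollas glued along $E$ form an expansion of $X$.

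\begin{lem}\label{lem:heredity}
Let $A|B$ be a proper split and $\emptyset\ne A'\subsetneq A$. Then $A'$ and its complement form a split of $X$ if and only if they form a split of $X/B$. The witnesses are the same.
\end{lem}

\begin{proof}
Let $q:X\to X/B$ be the quotient map. For frames of $X/B$, the relation $\sim_J$ holds in $X/B$ if and only if $\sim_{q^{-1}(J)}$ holds in $X$. This is Lemma \ref{lem:sim}(a), applied to $q$ and to a section of $q$.

A witness $v$ for $A'$ in $X$ satisfies $v\sim_{X\setminus A'}u_h$ for $h\in A'$. Hence $v\sim_Bu_h$, and $v$ is a frame of $X/B$. For a frame $v$ of $X/B$, the conditions indexed by $h\in A$ are the same in $X$ and in $X/B$. Let $u$ be a witness of $A|B$. The remaining condition is $v\sim_{A'}u$ in $X/B$, and it is $v\sim_{A'}u_b$ for all $b\in B$ in $X$. These are equivalent because $u\sim_Au_b$.
\end{proof}

\begin{prop}\label{prop:exp}
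The category of expansions of a structured graph $\Gamma$ is equivalent to the following poset. An element $\Phi$ consists of a set of pairwise noncrossing proper splits at each vertex, and there is an arrow $\Phi\to\Psi$ when $\Phi\supset\Psi$.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is a corolla $X$. By Lemma \ref{lem:heredity}, we can expand along the splits of $\Phi$ one after another. This gives an expansion $X_\Phi$. If we begin with the splits of $\Psi\subset\Phi$, it comes with a contraction to $X_\Psi$.

Conversely, let $T\to X$ be an expansion, so that $T$ is a tree. The structured sets at its vertices and edges are quotients of $X$, with fibers prescribed by the tree. All structure maps are the unique maps between these quotients. Each collapsed edge $e$ gives a partition $A|B$ of $X$. These partitions are distinct, have parts of size at least $2$, do not cross, and determine the underlying tree.

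Let $u$ be a frame of the quotient at $e$, and let $h\in A$. Along the path from $e$ to $h$, consecutive quotients have a frame in common, and each of them sends $B$ to a single point. So $u\sim_Bu_h$ by Lemma \ref{lem:sim}(a). The same argument applies to $h\in B$, so $u$ is a witness of $A|B$.

The quotient at $e$ is therefore the one defined by this split. The quotient at a vertex is determined by its fibers and a frame of an adjacent edge. Thus $T$ is determined by its set of splits $\Phi$, and $T\cong X_\Phi$. A morphism $X_\Phi\to X_\Psi$ over $X$ forces $\Phi\supset\Psi$, and it is unique because quotient maps are epimorphisms.
\end{proof}

\subsection{Crossing splits and reduced graphs}

The next lemma is the reason why surfaces appear for every $\DG$.

\begin{lem}\label{lem:cross}
Let $A|B$ and $C|D$ be crossing splits. Then each of the four intersections forms a split with its complement. More precisely, some witness of $A|B$ is a witness for both $A\cap C$ and $B\cap C$.
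\end{lem}

\begin{proof}
Let $u$ and $w$ be witnesses of $A|B$ and $C|D$. Choose
\[
p\in A\cap C,\quad q\in A\cap D,\quad r\in B\cap D,\quad s\in B\cap C .
\]
Let $e=e_{A,q}$ be the idempotent defined by $u$, and put $v=u_pe$. We claim that
\begin{equation}\label{eq:v}
v\sim_Au,\qquad v\sim_Bu,\qquad v\sim_Dw .
\end{equation}
The first relation holds because $ve=v$. The second follows by pulling $u\sim_Bu_p$ back along $e$, since $ue=u$ and $e(B)=B$. For the third, note that $u_s\sim_Dw\sim_Du_p$. We have $u_se=u_s$, because $u_s\sim_Au$. We also have $e(D)\subset D$, because $q\in D$. Pulling $u_s\sim_Du_p$ back along $e$ gives $u_s\sim_Dv$, and the claim follows.

By \eqref{eq:v}, $v$ is a witness of $A|B$. We show that any $v$ satisfying \eqref{eq:v} is a witness for $P=A\cap C$, whose complement is $B\cup D$.

For $h\in P$ we have $u_h\sim_Bv$ and $u_h\sim_Dv$, so $u_h\sim_{B\cup D}v$ by Lemma \ref{lem:sim}(b). In the order of $v$, the interval $B\cup D$ contains the initial or final segment $B$. Hence its complement $P$ is an interval. For $h\in B$ we have $u_h\sim_Av$, and so $u_h\sim_Pv$. In particular, $u_r\sim_Pv$, and $P$ is an interval for $u_r$. Finally, for $h\in D$ we have $u_h\sim_Cw\sim_Cu_r$, and so $u_h\sim_Pu_r\sim_Pv$.

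The relations \eqref{eq:v} are symmetric in $A$ and $B$, so $v$ is also a witness for $B\cap C$. Interchanging $C$ and $D$ gives the other two splits.
\end{proof}

Fix $h\in X$, and arrange the elements of $X$ as the sides of a convex polygon in the order of $u_h$. The part of a split that does not contain $h$ is an interval for $u_h$. So each split is given by a side or a diagonal, and crossing has its geometric meaning.

Lemma \ref{lem:cross} now says that, if two crossing diagonals are splits, then so are the four sides of the quadrilateral they span. This is the Ptolemy condition of \cite{HJR}.

\begin{defi}
A proper split is {\em rigid} if no split crosses it. A corolla is {\em reduced} if it has no rigid split. We denote by $\Red\subset\Graph$ the full subcategory of graphs whose corollas are reduced.
\end{defi}

The following is a form of \cite[Th.~A(ii)]{HJR}. We include the short proof.

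\begin{lem}\label{lem:ptolemy}
\begin{enumerate}
\item Let $A|B$ be a proper split of $X$. A proper split of $X/B$ is rigid in $X/B$ if and only if it is rigid in $X$.
\item If $X$ is reduced and has a proper split, then every diagonal is a split.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $xy$ be the diagonal $A|B$. Let $x'y'$ be the other split, with $x\le x'<y'\le y$ along $A$. By symmetry we may assume $x<x'$. A split that crosses $x'y'$ in $X/B$ also crosses it in $X$, by Lemma \ref{lem:heredity}.

Conversely, let $cd$ cross $x'y'$ in $X$, with $x'<c<y'$. If $cd$ does not cross $xy$, then it is a split of $X/B$. If it does, then $xc$ is a split of $X/B$, and it crosses $x'y'$.

(b) Consider sets of corners which contain the ends of a given proper split and in which any two corners are joined by a split. Let $Q$ be a maximal one. Suppose some corners lie in the gap between consecutive elements $a,b$ of $Q$. Then $ab$ is a proper split, so it is crossed by a split $cd$ with $c$ in the gap. Hence $ca$ and $cb$ are splits. For any other $k\in Q$, either $k=d$ or $cd$ crosses one of $ak$ and $bk$. In each case $ck$ is a split. This contradicts the maximality of $Q$.
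\end{proof}

\begin{prop}\label{prop:adjoint}
The inclusion $\Red\subset\Graph$ has a right adjoint, given by expansion along all rigid splits.
\end{prop}

\begin{proof}
Let $\Gamma_\Phi$ be an expansion of $\Gamma$. By Lemmas \ref{lem:heredity} and \ref{lem:ptolemy}(a), the rigid splits at its vertices are the rigid splits of $\Gamma$ that do not belong to $\Phi$. So $\Gamma_\Phi$ is reduced exactly when $\Phi$ contains all rigid splits. These do not cross one another. By Proposition \ref{prop:exp}, they define a final object among the reduced graphs over $\Gamma$.
\end{proof}

\subsection{Structured polygons}

\begin{defi}
A {\em structured polygon} is a structured set $X$, $|X|\ge3$, whose elements are arranged as the sides of a polygon, together with a $\Gen_0$-orbit $V_i$ of frames for each corner $i$. We require:
\begin{enumerate}[label=(P\arabic*)]
\item the order of each $v\in V_i$ is obtained by going around the polygon from $i$, in one of the two directions;
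\item if corners $i\ne j$ cut $X$ into $A$ and $B$, then $v\sim_Av'$ and $v\sim_Bv'$ for $v\in V_i$ and $v'\in V_j$.
\end{enumerate}
The elements of $\Vc=\bigcup V_i$ are the {\em corner frames}.
\end{defi}

Let $h$ be a side with ends $i,j$. By (P2), $V_i\cup V_j$ consists of frames of one quotient $E_h$ with fibers $\{h\}$ and $X\setminus\{h\}$. We call these the {\em corner frames of $E_h$}. In this way a structured polygon is a corolla.

The corolla determines the polygon. The order of any $u_h$ gives the arrangement of the sides. If $h,h'$ are the sides at $i$, then $V_i$ is the set of common frames of $E_h$ and $E_{h'}$, since these form at most one $\Gen_0$-orbit by Lemma \ref{lem:sim}(b). So being a polygon is a property of a corolla.

\begin{defi}
A corolla is {\em singular} if it has no proper split and is not a polygon.
\end{defi}

\begin{prop}\label{prop:dichotomy}
A corolla is reduced if and only if it is a polygon or is singular. The proper splits of a polygon are all of its diagonals.
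\end{prop}

\begin{proof}
Let $X$ be a polygon, $ij$ a diagonal with parts $A$ and $B$, and $v\in V_i$. For $h\in A$, choose an end $k\ne i$ of $h$ and take $u_h\in V_k$. The interval $B$ lies in one of the two parts cut out by $i$ and $k$, so $v\sim_Bu_h$. The same argument applies to $h\in B$. Thus every diagonal is a split, and none is rigid.

Conversely, let $X$ be reduced and have a proper split. By Lemma \ref{lem:ptolemy}(b), all diagonals are splits. For the corner $i$ between sides $h$ and $h'$, let $V_i$ be the set of common frames of $E_h$ and $E_{h'}$. It is empty or a single $\Gen_0$-orbit.

Any diagonal $ij$ crosses the diagonal that cuts off $C=\{h,h'\}$. By Lemma \ref{lem:cross}, some witness of $ij$ lies in $V_i$. So $V_i$ is nonempty, and it consists of witnesses of all sides and diagonals at $i$. This gives (P2). It also gives (P1), since both parts of each such split are intervals for $v\in V_i$.
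\end{proof}

\begin{prop}\label{prop:polygons}
Let $v$ be a frame of a structured set $X$ with $|X|=n+1\ge3$. The formula
\begin{equation}\label{eq:corners}
\Vc=\bigcup_{j=0}^n\Gen_0\,t_n^j\,v
\end{equation}
is a bijection from rotations $t$ to polygon structures on $X$ with $v\in\Vc$. If $\rho(v)$ denotes the rotation attached to a corner frame $v$ of a polygon, and $t=\rho(v)$, then
\[
\rho(t_nv)=t,\qquad\rho(\gamma v)=\gamma*t\quad(\gamma\in\Gen_0).
\]
\end{prop}

\begin{proof}
Number the sides $0,\dots,n$ in the order of $v$. Let corner $j$ precede side $j$, and put $A_j=\{0,\dots,j-1\}$. For a rotation $t$, the orbits $V_j=\Gen_0t_n^jv$ satisfy (P1). They satisfy (P2) because $t_n^jv=R_{A_j\setminus A_i}(t_n^iv)$ for $i<j$.

Conversely, take a polygon structure with $v\in V_0$, and let $1\le j\le n$. By (P2), $V_j$ consists of frames of the quotient $v_{A_j}:X\to[1]$. Exactly one of them, say $\omega g_jv_{A_j}$, agrees with $v$ on $X\setminus A_j$. This condition says that $g_j\in\Gen_1$ satisfies (R2).

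For $1\le i<j\le n$, the sides $0$ and $n$ lie in the same part cut out by $i$ and $j$. So the two chosen frames, restricted to $\{0,n\}$, differ by an element of $\Gen_0$. They agree on $\{n\}$, so this element is $1$, and $g_i=g_j$. Call the common value $t$, and let $R$ be the operation it defines.

The frame $v'=R_{\{0\}}v\in V_1$ agrees with $v$ on $\{1,\dots,n\}$. By (P1) and $n\ge2$, its order is $1<\dots<n<0$. This proves (R1).

Now start from $v'$ instead of $v$, and obtain $t'$ and $R'$. The frames $R'_{\{1\}}v'$ and $R_{\{0,1\}}v$ both lie in $V_2$ and both agree with $v$ on $\{2\}$. Hence
\[
R'_{\{1\}}R_{\{0\}}v=R_{\{0,1\}}v .
\]
Restriction to $\{1,2\}$ gives $t'=t$, and restriction to $\{0,1,2\}$ then gives (R3). So $t$ is a rotation, and by construction it is the only one satisfying \eqref{eq:corners}.

Finally, the right side of \eqref{eq:corners} is unchanged when $(v,t)$ is replaced by $(t_nv,t)$ or by $(\gamma v,\gamma*t)$. This follows from \eqref{eq:powers} and Lemma \ref{lem:action}.
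\end{proof}

Thus a polygon has a {\em type} in $\Rot(\Gen)/\Gen_0$. We call a gluing of two sides of polygons {\em smooth} if it preserves corner frames.

\begin{rem}\label{rem:side}
Let $v$ be a corner frame of $E_h$. Then $\rho(v)$ is the unique element of $\Gen_1$ which satisfies (R2) and takes $v$, as a frame of $E_h$, into the other orbit of corner frames. So $\rho(v)$ depends only on $v$, $E_h$ and the corner frames of $E_h$. In particular, a smooth gluing preserves $\rho$ and joins polygons of the same type.
\end{rem}

\section{Singular structured surfaces}

Fix a representative $t$ of each orbit in $\Rot(\Gen)$. In \S\S\ref{sub:circles}--\ref{sub:sheets} we consider one of them, and write $L=L_t$, with $H$, $H_n$ and $z$ as in \S\ref{sub:lie}.

\subsection{Structured circles}\label{sub:circles}

\begin{defi}
An {\em $L$-circle} is a circle $C$ with a principal $H$-bundle $W\to C$ and a locally constant map $o$ from $W$ to the set of the two orientations of $C$. We require that $o(\gamma w)=\varepsilon(\gamma)o(w)$, and that transport once around $C$ in the direction $o(w)$ takes $w$ to $zw$.
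\end{defi}

Let $I\subset C$ have $n+1\ge2$ points, and put $W_I=W|_I$. Let $t_n$ transport $w\in W_I$ to the next point of $I$ in the direction $o(w)$. By \eqref{eq:Hn}, this makes $W_I$ a torsor under $H_n$.

Each $w\in W_I$ orders the set $\pi_0(C\setminus I)$: start at the point below $w$ and go in the direction $o(w)$. The element $t_n$ moves the first arc to the end, and odd elements of $H$ reverse the order. Hence
\[
X_I=\pi_0(C\setminus I),\quad\text{with the set of frames }\ \Gen_n\times_{H_n}W_I,
\]
is a structured set. We call $\Gen_0W_I$ its set of corner frames.

Let $J\subset I$ with $|J|\ge2$. The evident surjection lifts to a unique morphism
\begin{equation}\label{eq:IJ}
X_I\lra X_J
\end{equation}
which pulls each frame $w\in W_J$ back to $w\in W_I$. Indeed, Lemma \ref{lem:slice} gives a unique lift with this property for one $w$. The other elements of $W_J$ are obtained from $w$ by $H$ and by the $R_A$, and these operations commute with pullback.

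\begin{lem}\label{lem:circles}
\begin{enumerate}
\item If $|I|\ge3$, then $X_I$ is a polygon of type $t$. Its quotients $E_h$ are the $X_J$ for pairs $J$ of consecutive points. Every polygon of type $t$ arises in this way.
\item For $|I|\ge2$, the isotopy classes of isomorphisms $(C,W,I)\to(C',W',I')$ of marked $L$-circles correspond bijectively to the isomorphisms $X_I\to X_{I'}$ that preserve corner frames.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Proposition \ref{prop:polygons}. For (b), note that $W_I$ is the set of corner frames $v$ with $\rho(v)=t$; when $|I|=2$ we use Remark \ref{rem:side}. So the isomorphisms of structured sets in question are the $H_n$-equivariant bijections $W_I\to W'_{I'}$. The same bijections classify the isotopy classes, because $W$ is obtained from $W_I$ by joining each $w$ to $t_nw$ with an interval.
\end{proof}

\subsection{Sheets}\label{sub:sheets}

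As in \cite[\S III.1]{DK}, a {\em stable marked surface} $(S,M)$ is a compact connected surface with a nonempty finite subset $M$. The set $M$ must meet each boundary component, and the Schottky double, punctured over $M$, must have negative Euler characteristic. The components of $\partial S\setminus M$ are the {\em boundary arcs}.

A {\em tessellation} is an isotopy class of systems of disjoint arcs with ends in $M$ which cut $S$ into {\em tiles}. A tile is a polygon with at least three sides and no marked point other than its corners. The tessellations form a poset $\Tess(S,M)$, with arrows from finer to coarser. We use two known results, which hold whether or not $S$ is orientable.
\begin{enumerate}[label=(T\arabic*)]
\item The poset $\Tess(S,M)$ is contractible (\cite{harer}; \cite[Th.~IV.14 and App.~A]{DK}).
\item The components of $\Diff(S,M)$ are contractible (\cite{gramain}; \cite[\S III.1]{DK}).
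\end{enumerate}

An {\em $L$-structure} on $(S,M)$ is a reduction of the structure group of $T(S\setminus M)$ along the covering of $GL(2,\RR)$ that extends $L\to O(2)$. The group $\Mod^L(S,M)$ consists of the isotopy classes of diffeomorphisms equipped with a lift to the structure.

Equivalently, an $L$-structure is a principal $H$-bundle $W$ on the bundle of tangent directions of $S\setminus M$, with a map $o$ to the orientation cover which makes each circle of directions $C_x$ an $L$-circle. This is analogous to Johnson's description of spin structures \cite{johnson}. To see the equivalence, choose a metric, so that an orthonormal frame is a direction together with an orientation. A principal $L$-bundle lifting the orthonormal frame bundle is then such a $W$. Conversely, $\RR$ acts on $W$ by turning $w$ in the direction $o(w)$, and this combines with $H$ to a principal action of $L$.

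\begin{defi}
A {\em sheet} is a stable marked surface together with one of the representatives $t$ and an $L_t$-structure.
\end{defi}

We attach structured sets to the tiles of a sheet. Choose a conformal structure on $S$. Uniformization of the double gives $S\setminus M$ a complete hyperbolic metric of finite area with geodesic boundary. Arcs become geodesics, and tiles become ideal polygons mapping to $S$.

Let $P$ be a tile, an arc or a boundary arc, and let $x\in P$. The geodesic rays in $P$ from $x$ to the ideal vertices of $P$ define a finite subset $I(P,x)\subset C_x$. The structured sets $X_{I(P,x)}$ form a local system on the space of pairs consisting of a conformal structure and a point $x\in P$. This space is contractible, so they are canonically identified with a single structured set $X_P$.

Suppose $P\subset P'$. For instance, $P$ may be a side or a diagonal of the tile $P'$, or a tile of a finer tessellation. Then $I(P,x)\subset I(P',x)$ for $x\in P$, and \eqref{eq:IJ} gives a morphism
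\begin{equation}\label{eq:PP}
X_{P'}\lra X_P .
\end{equation}
These morphisms are compatible with composition. They are natural for structured diffeomorphisms, and isotopic diffeomorphisms act in the same way.

\subsection{Singular surfaces}

The {\em ends} of a sheet are its boundary arcs. An end $a$ carries the structured two-element set $E_a=X_a$, with its corner frames. The outer point of $E_a$ is the half-circle of outward directions. The {\em ends} of a corolla are its elements $h$, which carry the sets $E_h$.

\begin{defi}\label{def:singular}
A {\em singular $\DG$-surface} $\Sigma$ consists of:
\begin{enumerate}[label=(\arabic*)]
\item a nonempty finite family of sheets and singular corollas, called the {\em pieces};
\item a set of disjoint pairs $\{a,a'\}$ of distinct ends, which connects the pieces;
\item for each pair, an isomorphism $E_a\to E_{a'}$ taking the outer point to the inner point.
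\end{enumerate}
If $a$ and $a'$ are both boundary arcs, we require that the isomorphism in (3) does {\em not} preserve the set of corner frames. We call $\Sigma$ {\em smooth} if it is a single sheet with no paired ends.

An {\em isomorphism} of singular surfaces is a bijection of pieces, together with isotopy classes of structured diffeomorphisms of the sheets and isomorphisms of the corollas, which respects (2) and (3). The {\em mapping class group} $\Mod(\Sigma)$ is the automorphism group of $\Sigma$.
\end{defi}

The requirement on boundary arcs excludes seams across which the structure of the sheets would continue. For smooth $\Sigma$ we have $\Mod(\Sigma)=\Mod^{L_t}(S,M)$. In general, $\Mod(\Sigma)$ acts on the poset
\[
\Tess(\Sigma)=\prod_i\Tess(S_i,M_i),
\]
where the product is over the sheets of $\Sigma$.

\section{Structured graphs and singular surfaces}

\subsection{The classifying space of structured graphs}

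\begin{thm}\label{thm:main}
Let $\DG$ be any crossed simplicial group. Then there are an equivalence of categories and a homotopy equivalence
\[
\Red\;\simeq\;\coprod_\Sigma\Mod(\Sigma)\ltimes\Tess(\Sigma),
\qquad
|\Graph|\;\simeq\;\coprod_\Sigma B\Mod(\Sigma),
\]
where $\Sigma$ runs over the isomorphism classes of singular $\DG$-surfaces.
\end{thm}

\begin{proof}
The second statement follows from the first. By Proposition \ref{prop:adjoint}, $|\Red|\simeq|\Graph|$. The realization of $\Mod(\Sigma)\ltimes\Tess(\Sigma)$ is the homotopy quotient of $|\Tess(\Sigma)|$ by $\Mod(\Sigma)$, and $|\Tess(\Sigma)|$ is contractible by (T1).

Let $\mathcal T$ be the category of pairs $(\Sigma,\Pc)$ with $\Pc\in\Tess(\Sigma)$. A morphism $(\Sigma,\Pc)\to(\Sigma',\Pc')$ is an isomorphism $\Sigma\to\Sigma'$ under which $\Pc$ refines $\Pc'$. This category is equivalent to the coproduct in the first statement.

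Define the dual graph $D(\Sigma,\Pc)$ as follows. Its corollas are the polygons $X_P$ of the tiles and the singular corollas of $\Sigma$. They are glued smoothly along the arcs of $\Pc$, and by the given isomorphisms along the paired ends. This graph is reduced by Proposition \ref{prop:dichotomy}. The morphisms \eqref{eq:PP} make $D$ a functor $\mathcal T\to\Red$. We show that it is an equivalence.

\medskip
\underline{(a) $D$ is essentially surjective.} Let $\Gamma$ be reduced. By Proposition \ref{prop:dichotomy}, each of its corollas is a polygon or is singular. Cut every edge that is not a smooth gluing of polygons. Each remaining component is a singular corolla or a graph of smoothly glued polygons. In the second case the polygons have a common type $t$, by Remark \ref{rem:side}.

A smooth gluing matches the two corners of one side with those of the other. Gluing topological polygons in this pattern gives a tessellated marked surface $(S,M)$, which is stable because every tile has at least three sides.

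Tiles and arcs are contractible. So an $L_t$-structure over one of them is the same as an $L_t$-circle structure on $C_x$ at a single point $x$. By Lemma \ref{lem:circles}(a), the polygons of $\Gamma$ come from $L_t$-structures on the tiles. By Lemma \ref{lem:circles}(b) with $|I|=2$, the smooth gluings come from unique isomorphisms of these structures over the arcs. The bundles $W$ therefore glue, and $(S,M)$ becomes a sheet.

The edges that were cut supply the data (2) and (3) of Definition \ref{def:singular}. The resulting pair $(\Sigma,\Pc)$ has dual graph $\Gamma$.

\medskip
\underline{(b) $D$ is bijective on isomorphisms.} By the requirement in Definition \ref{def:singular}, the smooth edges of $D(\Sigma,\Pc)$ are exactly the arcs of $\Pc$. An isomorphism of graphs preserves polygons and corner frames, so it respects the decomposition into pieces. Compatibility with the remaining edges is compatibility with (2) and (3). It is therefore enough to treat two tessellated sheets.

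By the Alexander trick, the mapping classes that carry one tessellation to the other correspond to the isomorphisms of the gluing patterns of the tiles. Fix such a class, and a representative $\phi$ that takes tiles to tiles. By (T2), the isotopy classes of structured diffeomorphisms over this class correspond to the lifts of $\phi$ to the bundles $W$. A lift is a family of lifts over the tiles which agree over the arcs. By Lemma \ref{lem:circles}(b), this is the same as an isomorphism of dual graphs that induces the given isomorphism of patterns.

\medskip
\underline{(c) $D$ is fully faithful.} The category of objects of $\mathcal T$ over $y=(\Sigma,\Pc)$ is equivalent to the poset of sets of noncrossing diagonals of the tiles of $\Pc$. By Propositions \ref{prop:exp} and \ref{prop:dichotomy}, the category of reduced graphs over $Dy$ is equivalent to the same poset, and $D$ induces the identity of this poset.

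So any contraction $Dx\to Dy$ is an isomorphism $Dx\to Dx'$ followed by the image of a morphism $x'\to y$. By (b), $D$ is full. If $f,f':x\to y$ have the same image, then $f'=f\alpha$ for an automorphism $\alpha$ of $x$ with $D\alpha=1$. By (b), $\alpha=1$.
\end{proof}

\begin{rem}
In particular, every component of $|\Graph|$ is aspherical. Let $\theta:B\to BO(2)$ be a fibration with fiber $F$. The space of $\theta$-structures on a disk is equivalent to $F$. So the moduli space of $\theta$-structured triangles, which is its homotopy quotient by $D_3$, has the same homotopy groups as $F$ in degrees $\ge2$. If one of these is nonzero, then no crossed simplicial group models $\theta$-structured surfaces by its structured graphs. This applies to $\mathrm{Spin}^c$-structures and to surfaces with a complex line bundle.
\end{rem}

\subsection{The groups $\Mod(\Sigma)$}

Let $\Mod_0(\Sigma)\subset\Mod(\Sigma)$ be the subgroup of finite index that preserves each piece and each end. Write $\Mod(S,M)=\pi_0\Diff(S,M)$.

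\begin{cor}\label{cor:groups}
The kernel of $\Mod_0(\Sigma)\to\prod_i\Mod(S_i,M_i)$ is isomorphic to a subgroup of $\Gen_0$. If $\Gen_0$ is finite, then the image has finite index.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the kernel acts faithfully on a dual graph, and it fixes all halfedges. Choose a corolla $X$ of this graph and $h\in X$. The automorphism group of the structured subset $\{h\}$ is isomorphic to $\Gen_0$. So it suffices to show that an element $g$ of the kernel which acts trivially on $\{h\}$ is trivial.

Choose two more elements $h',h''\in X$. Both $u_{h''}$ and $u_{h''}g$ are frames of $E_{h''}$, so their restrictions to $\{h,h'\}$ differ by an element of $\Gen_0$. They agree on $\{h\}$, so they agree on $\{h,h'\}$, and $g$ acts trivially on this subset. The subset maps isomorphically to $E_h$, so $g$ acts trivially on $E_h$. Thus $g$ fixes a frame of $X$ and is trivial on $X$. It then fixes a frame of each adjacent corolla, and by connectedness $g=1$.

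Now let $\Gen_0$ be finite. Each $(S_i,M_i)$ has finitely many $L_{t_i}$-structures up to isomorphism. Hence the image of $\Mod^{L_{t_i}}(S_i,M_i)$ in $\Mod(S_i,M_i)$ has finite index. The automorphisms of a set $E_a$ that preserve corner frames form a finite group, isomorphic to $H_1$. So the structured mapping classes that fix every end $a$ and act trivially on $E_a$ form a subgroup of finite index. They extend by the identity to elements of $\Mod_0(\Sigma)$.
\end{proof}

\subsection{When all surfaces are smooth}

\begin{thm}\label{thm:smooth}
Suppose that $\Graph$ is nonempty. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every singular $\DG$-surface is smooth.
\item Every corolla is a polygon, and every gluing is smooth.
\item $\DG=\Delta L_t$ for a rotation $t$.
\end{enumerate}
In this case $t$ is the only rotation, and
\[
|\Graph|\;\simeq\;\coprod_{(S,M)}B\Mod^{L_t}(S,M),
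\]
where $(S,M)$ runs over the isomorphism classes of $L_t$-structured stable marked surfaces. Every covering $L\to O(2)$ arises from such a $\DG$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(ii). Two glued polygons form a reduced graph, so the gluing is smooth by Theorem \ref{thm:main}. Let $X$ be any corolla, and let $T$ be its expansion along the rigid splits. By (i), the tree $T$ is dual to a tessellated sheet, which is a disk. Removing all arcs shows that $T$ is also an expansion of a polygon.

It remains to note that a corolla is determined by any of its expansions. By induction it suffices to consider one split $A|B$. A frame of $E$ orders $X/B$ and $X/A$, and hence orders $X$. By Lemma \ref{lem:slice}, these orders determine $X$ together with its two quotient maps.

(ii)$\Rightarrow$(iii). There is a polygon, and hence a rotation $t$. Let $h$ be a side of any polygon. Each automorphism of $E_h$ that interchanges the two points is a gluing of two copies of the polygon, so it preserves corner frames. Such automorphisms exist, and they generate $\Aut(E_h)$, which is transitive on frames. So all frames of $E_h$ are corner frames. By Remark \ref{rem:side}, $\rho$ is constant on them. Therefore $\Gen_0=H$ and $\Gen_1=H_1$.

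Let $n\ge2$, and let $\Vc$ be the polygon structure on $[n]$ given by $\omega$ and $t$. Take any frame $u$ of $[n]$, with first element $h$. Replace $E_h$ by the quotient with the same fibers and the frame $u$, and keep the other $E_{h'}$. By (ii), the new corolla is a polygon $\Vc'$, and $u\in\Vc'$ by the previous paragraph.

A frame of $E_{h'}$, $h'\ne h$, lies in both $\Vc$ and $\Vc'$. It has the same rotation in both, by Remark \ref{rem:side}. So $\Vc'=\Vc$ by Proposition \ref{prop:polygons}. Thus every frame lies in $\Vc$, which means that $\Gen_n=H_n$.

(iii)$\Rightarrow$(ii). Let $|X|=n+1\ge3$. The frames of $X$ form $n+1$ orbits under $\Gen_0=H$. So $X$ has exactly one polygon structure, all frames are corner frames, and $t$ is the only rotation. For any corolla structure on $X$, the frame $u_h$ has $h$ first or last, so it belongs to a corner of $h$. Hence $E_h$ is the quotient given by the polygon. Since $\Gen_1=H_1$, all frames of $E_h$ are corner frames, and every gluing is smooth.

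The homotopy equivalence is now a case of Theorem \ref{thm:main}. The last assertion follows by taking the subgroups $\Delta L_t$ in Example \ref{ex:rot}(c).
\end{proof}

For connective coverings, the homotopy equivalence is \cite[Th.~IV.12]{DK}.

\subsection{Examples}

\noindent{\bf Symmetric case.} Frames are linear orders. A corolla is a set $X$ with a linear order on $X\setminus\{h\}$ for each $h$, and it is a polygon when all these orders come from one cyclic order. Of the eight corollas on a three-element set, two are polygons and six are singular.

There is one rotation, with $L_t=SO(2)$, and every gluing of polygons is smooth. So a singular surface consists of oriented marked surfaces joined through singular corollas. The classifying space of ribbon graphs is a union of components of $|\Graph|$. By Corollary \ref{cor:groups}, the fundamental group of every component is commensurable with a product of mapping class groups of oriented surfaces.

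\medskip
\noindent{\bf Braid case.} There are no rotations, so there are no sheets. Since $\Gen_0=1$, Corollary \ref{cor:groups} shows that every component of $|\Graph|$ is the classifying space of a finite group. The topological group $|\Gen|$ is contractible in both the braid and the symmetric case \cite{FL}. So its homotopy type does not determine that of $|\Graph|$.

\medskip
\noindent{\bf Wreath products.} Let $\Gen_n=K\wr S_{n+1}$, with trivial parity. The types are the conjugacy classes of elements $z\in K$, and $H$ is the centralizer of $z$. Consider a principal $K$-bundle on the bundle of directions of an oriented surface. Its monodromy around a circle of directions lies in the class of some $z$. The points at which the monodromy equals $z$ form a principal $H$-bundle, which is an $L_t$-structure and determines the original bundle. So the sheets, of all types together, are the oriented stable marked surfaces with a principal $K$-bundle on the bundle of directions of $S\setminus M$.

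\begin{thebibliography}{99}

\bibitem{AKMP} G.~Angelini-Knoll, M.~Merling, M.~P\'eroux. Topological $\Delta\mathbf G$-homology of rings with twisted $G$-action. arXiv:2409.18187.

\bibitem{braun} C.~Braun. Moduli spaces of Klein surfaces and related operads. {\em Algebr. Geom. Topol.} {\bf 12} (2012).

\bibitem{CE} W.~H.~Cunningham, J.~Edmonds. A combinatorial decomposition theory. {\em Canad. J. Math.} {\bf 32} (1980), 734--765.

\bibitem{DK} T.~Dyckerhoff, M.~Kapranov. Crossed simplicial groups and structured surfaces. {\em Contemp. Math.} {\bf 643} (2015), 37--110. arXiv:1403.5799.

\bibitem{FL} Z.~Fiedorowicz, J.-L.~Loday. Crossed simplicial groups and their associated homology. {\em Trans. Amer. Math. Soc.} {\bf 326} (1991), 57--87.

\bibitem{giansiracusa} J.~Giansiracusa. Moduli spaces and modular operads. {\em Morfismos} {\bf 17}, no.~2, 101--125.

\bibitem{gramain} A.~Gramain. Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte. {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 6} (1973), 53--66.

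\bibitem{harer} J.~Harer. The virtual cohomological dimension of the mapping class group of an orientable surface. {\em Invent. Math.} {\bf 84} (1986), 157--176.

\bibitem{HJR} T.~Holm, P.~J\o rgensen, M.~Rubey. Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$. {\em J. Algebraic Combin.} {\bf 34} (2011). arXiv:1010.1184.

\bibitem{johnson} D.~Johnson. Spin structures and quadratic forms on surfaces. {\em J. London Math. Soc.} (2) {\bf 22} (1980), 365--373.

\bibitem{krasauskas} R.~Krasauskas. Skew-simplicial groups. {\em Lithuanian Math. J.} {\bf 27} (1987), 47--54.

\bibitem{penner} R.~C.~Penner. The decorated Teichm\"uller space of punctured surfaces. {\em Comm. Math. Phys.} {\bf 113} (1987), 299--339.

\bibitem{stern} W.~H.~Stern. Structured topological field theories via crossed simplicial groups. arXiv:1603.02614.

\end{thebibliography}

\end{document}
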